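\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}
\usepackage{enumitem}
\setlist[enumerate,1]{label=(\roman*),font=\upshape,leftmargin=3em}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\kk}{\boldsymbol k}
\newcommand{\mf}{\mathfrak}
\newcommand{\nl}{\mathrm{nl}}
\newcommand{\les}{\leqslant}
\newcommand{\ges}{\geqslant}
\newcommand{\prece}{\preccurlyeq}
\newcommand{\deft}[1]{\textbf{\textup{#1}}}
\DeclareMathOperator{\supp}{supp}

\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}
\newtheorem{thm}[lem]{Theorem}
\newtheorem{fact}[lem]{Fact}
\theoremstyle{definition}
\newtheorem*{defn}{Definition}
\numberwithin{equation}{section}

\title{Separated pairs of transseries fields}
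\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify up to elementary equivalence the elementary pairs of models of the theory of the differential field of transseries that are separated as extensions of valued fields. The theory of such a pair is determined by the theories of two invariants: its pair of constant fields and a coloured linear order. We also prove model completeness relative to these invariants, which are purely stably embedded and orthogonal. Pynn-Coates's completeness and model completeness theorems for tame pairs are the case of equal constant fields and one particular two-element order. In general, every pair of real closed fields occurs as the pair of constant fields, and the order can be arbitrarily long. As an application, the differential field of transseries stays decidable when the transseries with real algebraic coefficients and exponents are named by a predicate.
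\end{abstract}
\maketitle

\section{Introduction}

Let $\T$ be the ordered valued differential field of logarithmic-exponential transseries \cite{DMM}. Aschenbrenner, van den Dries, and van der Hoeven \cite{ADH} axiomatized its theory and proved that it is model complete. We call the models of this theory \emph{closed $H$-fields}, so for us this term includes small derivation.

Two kinds of pairs $L\subseteq K$ of closed $H$-fields have been studied. Dense pairs are treated in \cite{AD23}. Pynn-Coates \cite{PC24} introduced \emph{transserial tame pairs}, in which $L\neq K$ and each element of the convex hull $\dot{\mathcal O}$ of $L$ has a standard part in $L$. He proved that their theory is complete, and that it is model complete when $\dot{\mathcal O}$ is named. Their dimension theory is developed in \cite{PC25}. Tameness is a strong requirement. It forces $K$ and $L$ to have the same constants, and it allows $K$ no new rates of growth except beyond all those of $L$. For instance, $\T$ is not the larger field of any tame pair.

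Here we replace tameness by a much weaker condition, due to Baur \cite{Baur}. A pair $(K,L)$ of closed $H$-fields with $L\prece K$ is \deft{separated} if each finite-dimensional $L$-linear subspace of $K$ has a basis $a_1,\dots,a_n$ such that
\[
v(l_1a_1+\dots+l_na_n)\ =\ \min_r v(l_ra_r)\qquad\text{for all } l_1,\dots,l_n\in L,
\]
where $v$ is the natural valuation. Separated pairs form an elementary class that includes the tame pairs.

One invariant of a separated pair is its pair $(C_K,C_L)$ of constant fields. For the other, put two positive infinite elements of $K$ in the same growth class if each is bounded by an iterated exponential of the other. Colour a class \emph{old}, \emph{new}, or \emph{mixed} according as all, none, or only some of the values $v(f'/f)$, for $f$ in the class, come from $L$. Collapse each maximal convex set of classes of one colour to a point, and name the point containing the elements $x$ with $x'=1$. The result is the \deft{spine} $\Sigma(K,L)$, a coloured linear order interpretable in the pair; see Section~\ref{sec:spine}. Our main theorem says that there are no further invariants.

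\begin{thm}[Corollary~\ref{cor:AKE}]\label{int:AKE}
Separated pairs $(K,L)$ and $(K^*,L^*)$ are elementarily equivalent if and only if $(C_K,C_L)\equiv(C_{K^*},C_{L^*})$ and $\Sigma(K,L)\equiv\Sigma(K^*,L^*)$.
\end{thm}

\begin{thm}[Corollary~\ref{cor:mc}]\label{int:mc}
An extension $(K,L)\subseteq(K^*,L^*)$ of separated pairs is elementary if and only if:
\begin{enumerate}
\item $(C_K,C_L)\prece(C_{K^*},C_{L^*})$;
\item the inclusion induces an elementary embedding $\Sigma(K,L)\to\Sigma(K^*,L^*)$;
\item for $f,g\in K^\times$, if $f\prece l\prece g$ for some $l\in L^*$, then this holds for some $l\in L$.
\end{enumerate}
\end{thm}

In a tame pair, $C_K=C_L$ and the spine consists of one new and one old point. In that case Theorems~\ref{int:AKE} and~\ref{int:mc} are the completeness and model completeness theorems of \cite{PC24}. We also determine the structure induced on the invariants.

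\begin{thm}[Corollary~\ref{cor:se}]
In a separated pair, the pair of constant fields and the spine are purely stably embedded and orthogonal.
\end{thm}

The next result shows how far the class extends beyond tame pairs. For a real closed $\kk\subseteq\R$, let $\T_{\kk}$ consist of the transseries whose coefficients and exponents lie, hereditarily, in~$\kk$.

\begin{thm}[Section~\ref{sec:ex}]
Every pair of real closed fields is the pair of constant fields of a separated pair. Separated pairs with $C_K=C_L=\R$ have infinitely many different theories. The pairs $(\T,\T_{\kk})$ with $\kk\neq\R$ are separated, and they all have the same decidable theory.
\end{thm}

The closest antecedent of Theorem~\ref{int:AKE} without a derivation is Baur's proof that separated pairs of real closed fields have a decidable theory, although arbitrary pairs do not \cite{Baur}. For pairs of henselian fields see \cite{Leloup,CHY}. Those results reduce a pair of valued fields to its residue fields and value groups. Such a reduction is of little use here, because $\T$ induces on its value group more structure than that of an asymptotic couple \cite{ADH22}. The method of \cite{PC24} does not apply either, since it presents $L$ as the residue field of a coarsening of $K$. Instead we follow each new value along a path of iterated logarithmic derivatives, a device from \cite[Section~16.1]{ADH} and \cite{ADH22}. Paths in a Newton-Liouville closure always return to the ground field (Lemma~\ref{lem:descent}). Consequently, placing one generator correctly relative to $L$ places the entire closed $H$-field that it generates.

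We do not extend the quantifier elimination and distality theorems of \cite{PC24} to separated pairs, and we do not determine exactly which coloured orders are spines.

\section{Preliminaries and notation}

\subsection{Asymptotic couples}
We use the terminology of \cite{ADH}. Subfields and embeddings of $H$-fields are meant in the language of ordered valued differential fields. Pairs carry an extra predicate for the smaller field. An $H$-field $E$ has constant field $C_E$ and asymptotic couple $(\Gamma_E,\psi)$, where $\psi(vf)=v(f^\dagger)$ for $vf\ne0$, $f^\dagger=f'/f$, and $\psi(0)=\infty$. Put $\Psi_E=\psi(\Gamma_E^{\neq})$. An embedding and the map it induces on value groups get the same name.

Let $K$ be a closed $H$-field, $\Gamma=\Gamma_K$, and $\Psi=\Psi_K$. The following can be found in \cite[Sections~6.5, 9.2]{ADH} and \cite[Section~1]{ADH22}.
\begin{enumerate}[label=(P\arabic*)]
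\item $\psi$ is a valuation on the group $\Gamma$, and $|\alpha|\les|\beta|$ implies $\psi(\alpha)\ges\psi(\beta)$.
\item $\alpha\mapsto\alpha+\psi(\alpha)$ is an increasing bijection $\Gamma^{\neq}\to\Gamma$ that maps $\Gamma^<$ onto $\Psi$. So $\Psi$ is downward closed and has no maximum. Also $0\in\Psi$.
\item $\Gamma$ is an ordered $C_K$-vector space, with $c\,vf=vg$ whenever $cf^\dagger=g^\dagger$, and $\psi(c\gamma)=\psi(\gamma)$ for $c\neq0$. If $\alpha\neq0$ and $\psi(\gamma)\ges\psi(\alpha)$, then $\psi(\gamma-c\alpha)>\psi(\alpha)$ for a unique $c\in C_K$.
\end{enumerate}
If $M\subseteq K$ is closed, then $\Psi_M=\Psi\cap\Gamma_M$ by (P2).

Define $S\colon\Gamma\to\Psi$ by $S(\alpha+\psi(\alpha))=\psi(\alpha)$. Thus $\psi(\gamma-S\gamma)=S\gamma$, and $S(vf^\dagger)=v((\log f)^\dagger)$ for $f>C_K$. By (P1) and (P2), the restriction $S\colon\Psi\to\Psi$ is surjective and nondecreasing, with $S\gamma>\gamma$. We put $\gamma,\delta\in\Psi$ in the same \deft{growth class} if $\gamma\les S^n\delta$ and $\delta\les S^n\gamma$ for some $n$. Growth classes are convex. They correspond to the points of the exponential rank of \cite{Kuh}. The map $S$ and part (i) below appear in \cite{Geh}.

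\begin{lem}\label{lem:S}
Let $M\subseteq K$ be closed.
\begin{enumerate}
\item If $\gamma\in\Gamma$, $\alpha\in\Psi$, and $\alpha\ges S\gamma$, then $\psi(\gamma-\alpha)=S\gamma$.
\item If the growth class of $\gamma\in\Psi$ meets $\Gamma_M$, then it contains elements of $\Psi_M$ strictly above and strictly below $\gamma$.
\end{enumerate}
\end{lem}
\begin{proof}
For (i), we may assume $\alpha>S\gamma$. Then $(\alpha-S\gamma)+\psi(\alpha-S\gamma)>\alpha$ by (P2), so $\psi(\alpha-S\gamma)>S\gamma=\psi(\gamma-S\gamma)$. Now use (P1). For (ii), take $\beta\in\Psi_M$ and $n$ with $\gamma\les S^n\beta$ and $\beta\les S^n\gamma$, and take $\alpha\in\Psi_M$ with $S^{n+1}\alpha=\beta$. Then $\alpha<\gamma<S^{n+1}\beta$.
\end{proof}

\subsection{Newton-Liouville closures}
We collect the results on $H$-fields that the main proof uses. The numbers refer to \cite{ADH}.

\begin{fact}\label{fact:ADH}\leavevmode
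\begin{enumerate}
\item The theory of closed $H$-fields is model complete \textup{(16.2.5)}.
\item An $\omega$-free $H$-field $E$ has asymptotic integration. Its differentially algebraic $H$-field extensions are $\omega$-free, and so is every $H$-subfield $F$ with $\Psi_F$ cofinal in $\Psi_E$ \textup{(Section 11.7, 13.6.1)}.
\item An $\omega$-free $H$-field $E$ with small derivation and real closed constant field has a closed, differentially algebraic extension $E^{\nl}$ with the same constants that embeds over $E$ into every closed extension of $E$ \textup{(Section 14.5)}. No proper subfield of $E^{\nl}$ containing $E$ is closed \textup{(16.0.3)}.
\item A real closed $\omega$-free $H$-field $E$ has an immediate newtonian extension that embeds over $E$ into every closed extension \textup{(14.0.1, 14.5.4)}. If $E$ is itself newtonian, then it is closed under integration, and each $a\in E$ with $va>\Psi_E$ is a logarithmic derivative in $E$ \textup{(14.2.2, 14.2.5)}.
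\item An $H$-field $E$ for which $\delta=\max\Psi_E$ exists has an $\omega$-free $H$-field extension $E_\omega$ with the same constants that embeds over $E$ into every closed extension, and $\Psi_{E_\omega}=\Psi_E\cup\{S^n\delta:n\in\N\}$ \textup{(11.7.17 and the construction preceding it)}.
\item Let $M$ be closed, and let $y,y^*>0$ lie in closed extensions of $M$, with $\Gamma_M^<<vy<0$ and $\Gamma_M^<<vy^*<0$. Then $M\langle y\rangle$ has value group $\Gamma_M\oplus\Z vy\oplus\Z vy^\dagger$, and $y\mapsto y^*$ gives an isomorphism $M\langle y\rangle\to M\langle y^*\rangle$ over $M$ \textup{(Section 13.4, 13.6.7)}.
\end{enumerate}
\end{fact}

In (vi) we have $vy^\dagger>\Psi_M$, so Lemma~\ref{lem:S}(i) gives $\Psi_{M\langle y\rangle}=\Psi_M\cup\{vy^\dagger\}$. When $E$ is a subfield of a closed $H$-field, we take $E^{\nl}$ and $E_\omega$ inside that field.

The tower in the next proof is similar to the one in \cite[Section~2]{AD25}.

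\begin{lem}\label{lem:descent}
Let $E$ be as in Fact~\ref{fact:ADH}\textup{(iii)} and $M=E^{\nl}$.
\begin{enumerate}
\item Suppose that $\gamma_n\in\Gamma_M$, $\beta_n\in\Gamma_E$, and $\gamma_{n+1}=\psi(\gamma_n-\beta_n)$ for all $n$. Then $\gamma_n\in\Psi_E$ for all large $n$.
\item Every growth class of $M$ meets $\Psi_E$.
\end{enumerate}
\end{lem}
\begin{proof}
We claim that each differential field $N$ with $E\subseteq N\subsetneq M$ has a proper extension $N_1\subseteq M$ with $\Psi_{N_1}\subseteq\Gamma_N$. Note that $N$ is an $\omega$-free $H$-field. If $N$ is not real closed, take its real closure. If it is real closed but not newtonian, take the immediate extension in Fact~\ref{fact:ADH}(iv). Otherwise, since $N$ is not closed, some $a\in N$ is not a logarithmic derivative in $N$. Take $f\in M^\times$ with $f^\dagger=a$. If $f\sim b$ with $b\in N$, then $v(a-b^\dagger)>\Psi_N$, so $a-b^\dagger$, and hence $a$, is a logarithmic derivative in $N$. Therefore $vf\notin\Gamma_N$. Then $N_1=N(f)$ has value group $\Gamma_N\oplus\Z vf$, and $(bf^m)^\dagger\in N$ for all $b\in N^\times$ and $m\in\Z$. This proves the claim.

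So $M$ is the union of a continuous well-ordered chain $(N_\lambda)$ with $N_0=E$ and $\Psi_{N_{\lambda+1}}\subseteq\Gamma_{N_\lambda}$. In (i), the least $\lambda$ with $\gamma_n\in\Gamma_{N_\lambda}$ decreases strictly with $n$ until it is $0$. For (ii), if $\gamma\in\Psi_{N_{\lambda+1}}$, then $S\gamma\in\Psi_{N_\lambda}$, because $\gamma\in\Gamma_{N_\lambda}$ and $N_\lambda$ has asymptotic integration. Hence each $\gamma\in\Psi_M$ has $S^n\gamma\in\Psi_E$ for some $n$.
\end{proof}

\subsection{Separated extensions}
Let $F\subseteq E$ be valued fields. Elements $a_1,\dots,a_n\in E^\times$ are \deft{separated over $F$} if $v(\sum l_ra_r)=\min v(l_ra_r)$ for all $l_r\in F$. We call $E$ separated over $F$ if every finite-dimensional $F$-subspace of $E$ has a separated basis. The following is standard \cite{Baur,Delon,BCK}.

\begin{fact}\label{fact:sep}
Every valued field extension of a spherically complete field is separated. Separatedness is transitive in towers. If $E$ is separated over $F$ and $a\in E\setminus F$, then $v(a-F)$ has a maximum.
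\end{fact}

The next lemma adapts a familiar computation to $H$-fields; compare \cite[Chapter~12]{HHM}.

\begin{lem}\label{lem:amalg}
Let $E$, $L$, and $F\subseteq E\cap L$ be $H$-subfields of an $H$-field $K$. Suppose that $E$ is separated over $F$, that $\Gamma_E\cap\Gamma_L=\Gamma_F$, and that $C_E$ and $C_L$ are linearly disjoint over $C_F$.
\begin{enumerate}
\item Each finite-dimensional $F$-subspace of $E$ has a basis that is separated over $L$. The $H$-field $EL(C_K)$ has value group $\Gamma_E+\Gamma_L$.
\item Let $i\colon E\to K^*$ and $j\colon L\to K^*$ be embeddings into an $H$-field that agree on $F$. Let $h\colon C_K\to C_{K^*}$ be an ordered field embedding that agrees with $i$ on $C_E$ and with $j$ on $C_L$. Suppose that $\delta-\gamma$ and $j\delta-i\gamma$ have the same sign for all $\gamma\in\Gamma_E$ and $\delta\in\Gamma_L$. Then $i$, $j$, $h$ have a common extension to an embedding $EL(C_K)\to K^*$.
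\end{enumerate}
\end{lem}
\begin{proof}
Take a basis $a_1,\dots,a_n$ separated over $F$, scaled so that $va_r=va_s$ whenever $va_r-va_s\in\Gamma_F$. Let $l_1,\dots,l_n\in L$ be not all zero, let $I$ be the set of $r$ for which $v(l_ra_r)$ is least, and fix $s\in I$. For $r\in I$ we have $va_r-va_s\in\Gamma_E\cap\Gamma_L$, so $a_r\sim c_ra_s$ and $l_r\sim d_rl_s$ with $c_r\in C_E^\times$ and $d_r\in C_L^\times$. The $c_r$ are linearly independent over $C_F$, hence over $C_L$. Thus
\[
\sum_r l_ra_r\ \sim\ c\,l_sa_s,\qquad c=\sum_{r\in I}c_rd_r\neq0 .
\]
So the basis is separated over $L$, the fields $E$ and $L$ are linearly disjoint over $F$, and $EL$ is an $H$-field with value group $\Gamma_E+\Gamma_L$ and constant field $C_EC_L$.

In (ii), the same set $I$ minimizes $v(j(l_r)i(a_r))$, so $\sum j(l_r)i(a_r)\sim h(c)j(l_s)i(a_s)$. Hence the differential ring morphism $E\otimes_FL\to K^*$ preserves signs and $\prece$, and it gives an embedding of $EL$. To adjoin $C_K$, repeat the whole argument with $C_K$, $EL$, $C_EC_L$ in the roles of $E$, $L$, $F$.
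\end{proof}

\section{Paths, blocks, and the spine}

\subsection{Paths}
In this subsection $M\subseteq K$ are closed $H$-fields, $\Gamma=\Gamma_K$, and $\Psi=\Psi_K$. An element that realizes a cut in $\Gamma_M$ lies, by convention, outside $\Gamma_M$. An \deft{$M$-block} is a maximal convex subset of $\Gamma$ disjoint from $\Gamma_M$. So two elements lie in one $M$-block exactly when they realize the same cut in $\Gamma_M$.

We will often use the following consequence of (P1). If $\epsilon=\pm1$, $\epsilon(\gamma-\beta)>0$, and $\psi(\delta-\beta)\neq\psi(\gamma-\beta)$, then $\delta\ne\gamma$ and
\begin{equation}\label{eq:compare}
\epsilon\delta>\epsilon\gamma\quad\Longleftrightarrow\quad\epsilon(\delta-\beta)>0\ \text{ and }\ \psi(\delta-\beta)<\psi(\gamma-\beta).
\end{equation}

Let $\gamma\in\Gamma\setminus\Gamma_M$. A \deft{centre} of $\gamma$ over $M$ is a pair $(\beta,\epsilon)\in\Gamma_M\times\{\pm1\}$ with $\epsilon(\gamma-\beta)>0$ and $\gamma_1:=\psi(\gamma-\beta)\notin\Gamma_M$. Then
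\begin{equation}\label{eq:min}
\psi(\gamma-\alpha)\ =\ \min\{\gamma_1,\psi(\beta-\alpha)\}\qquad(\alpha\in\Gamma_M),
\end{equation}
so $\gamma_1=\max\psi(\gamma-\Gamma_M)$ does not depend on the centre. Iterating for as long as centres exist yields the \deft{path} $\gamma=\gamma_0,\gamma_1,\gamma_2,\dots$ of $\gamma$ over $M$, with centres $(\beta_n,\epsilon_n)$. We call $\gamma$ \deft{deep} over $M$ if its path is infinite.

We call $\gamma\in\Gamma$ \deft{terminal} over $M$ if $\psi(\gamma-\beta-c\alpha)>\psi(\alpha)$ for some $\beta\in\Gamma_M$, $\alpha\in\Gamma_M^>$, and $c\in C_K\setminus C_M$. In that case each $\delta\in\Gamma_M$ satisfies one of the following.
\begin{enumerate}[label=(T\arabic*)]
\item $\psi(\delta-\beta)<\psi(\alpha)$. Then $\delta-\gamma$ has the same sign and $\psi$-value as $\delta-\beta$.
\item $\psi(\delta-\beta-d\alpha)>\psi(\alpha)$ for some $d\in C_M$. Then $\delta-\gamma$ has the sign of $d-c$, and $\psi(\delta-\gamma)=\psi(\alpha)$.
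\end{enumerate}
In particular, a terminal element lies outside $\Gamma_M$ and has no centre.

\begin{lem}\label{lem:psi}
Let $\gamma\in\Psi\setminus\Gamma_M$.
\begin{enumerate}
\item If $\gamma>\Psi_M$, then $\psi(\gamma-\Gamma_M)=\Psi_M$, so $\gamma$ has no centre.
\item If $\gamma$ has a centre, then $\gamma<S\gamma\les\gamma_1$.
\item If $\gamma\not>\Psi_M$ and the growth class of $\gamma$ misses $\Gamma_M$, then $\gamma$ is deep and $\gamma_n=S^n\gamma$.
\end{enumerate}
\end{lem}
\begin{proof}
We use Lemma~\ref{lem:S}(i). If $\gamma>\Psi_M$, then $\psi(\beta-\gamma)=S\beta$ for all $\beta\in\Gamma_M$, which gives (i). Otherwise take $\alpha\in\Psi_M$ with $\alpha>\gamma$. Then $\psi(S^n\gamma-S^{n+1}\alpha)=S^{n+1}\gamma$ for all $n$, which gives (ii) and (iii).
\end{proof}

The next two lemmas are variants of results in \cite[Section~2]{ADH22} and \cite[Section~16.1]{ADH}. We prove them in the form we need.

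\begin{lem}\label{lem:cut}
Let $\gamma$ be deep over $M$ with centre $(\beta,\epsilon)$, and let $\delta$ be a value in a closed extension of $M$. Then $\delta$ realizes the cut of $\gamma$ in $\Gamma_M$ if and only if $\epsilon(\delta-\beta)>0$ and $\psi(\delta-\beta)$ realizes the cut of $\gamma_1$. In that case $\delta$ is deep with the same centres $(\beta_n,\epsilon_n)$, and $\delta_n$ realizes the cut of $\gamma_n$ for all $n$.
\end{lem}
\begin{proof}
The ``if'' direction follows from \eqref{eq:compare}. Suppose that $\delta$ realizes the cut of $\gamma$, so $\epsilon(\delta-\beta)>0$. Elements of $\Gamma_M\setminus\Psi_M$ exceed both $\gamma_1$ and $\psi(\delta-\beta)$. Let $\alpha\in\Psi_M$. As $\gamma_2$ has a centre, Lemma~\ref{lem:psi}(i) gives $\rho\in\Gamma_M^>$ with $\psi(\rho)>\gamma_2\ges\psi(\gamma_1-\alpha)$. So one of $\alpha\pm\rho$ lies strictly between $\alpha$ and $\gamma_1$; write it as $\psi(\mu)$ with $\mu\in\Gamma_M^>$. If $\alpha<\gamma_1$, then $|\gamma-\beta|<\mu$, hence $|\delta-\beta|<\mu$, and so $\psi(\delta-\beta)\ges\psi(\mu)>\alpha$. Likewise $\alpha>\gamma_1$ gives $\psi(\delta-\beta)<\alpha$. The last assertion follows by induction.
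\end{proof}

So a block with one deep element consists of deep elements, and we call it a \deft{deep block}. It has no endpoints, since together with $\gamma$ it contains $\beta+2(\gamma-\beta)$ and $\beta+\frac12(\gamma-\beta)$.

\begin{lem}\label{lem:deep}
Suppose that $C_M=C_K$ and that $\Psi_M$ is cofinal in $\Psi$. Let $y\in K^>$ be such that $\gamma=vy$ is deep over $M$. Then $M\langle y\rangle$ is an $\omega$-free $H$-field with
\[
\Psi_{M\langle y\rangle}\ =\ \Psi_M\cup\{\gamma_n:n\ges1\}.
\]
If $K^*\supseteq M$ is closed and $\gamma^*\in\Gamma_{K^*}$ realizes the cut of $\gamma$ in $\Gamma_M$, then some embedding $M\langle y\rangle\to K^*$ over $M$ sends $\gamma$ to $\gamma^*$.
\end{lem}
\begin{proof}
Fact~\ref{fact:ADH}(ii) gives $\omega$-freeness. Choose $b_n\in M^>$ with $vb_n=\beta_n$, and put $z_0=y/b_0$ and $z_{n+1}=z_n^\dagger/b_{n+1}$. Then
\[
M\langle y\rangle=M(z_0,z_1,\dots),\qquad z_n'=b_{n+1}z_nz_{n+1},\qquad vz_n=\gamma_n-\beta_n .
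\]
Also $z_0>0$, and $z_{n+1}$ has sign $-\epsilon_n$ since $K$ is an $H$-field. The values $\psi(vz_n)=\gamma_{n+1}$ lie outside $\Gamma_M$, and they increase strictly by Lemma~\ref{lem:psi}(ii). Consider a sum $\alpha+\sum m_nvz_n$ with $\alpha\in\Gamma_M$ and $m_n\in\Z$ not all zero. Exactly one summand has least $\psi$-value, and the sum has the sign and $\psi$-value of that summand. Hence the $vz_n$ are linearly independent over $\Gamma_M$, and each nonzero polynomial in the $z_n$ over $M$ has a unique dominant term. This gives the formula for $\Psi_{M\langle y\rangle}$.

Take $y^*>0$ in $K^*$ with $vy^*=\gamma^*$, and define $z_n^*$ in the same way. By Lemma~\ref{lem:cut}, the description above holds for the $z_n^*$, with the same signs and dominant terms. So $z_n\mapsto z_n^*$ defines the embedding.
\end{proof}

\subsection{The spine}\label{sec:spine}
From now on $(K,L)$ is a separated pair, where $K=L$ is allowed. We write $\Gamma=\Gamma_K$, $\Psi=\Psi_K$, and $\Delta=\Gamma_L$.

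\begin{lem}\label{lem:dich}
The set $\Psi_L$ is cofinal in $\Psi$. Each $\gamma\in\Gamma\setminus\Delta$ has a centre or is terminal over~$L$.
\end{lem}
\begin{proof}
Let $\gamma=vf\notin\Delta$. Every element of $L$ is a logarithmic derivative in $L$, so $f^\dagger\notin L$ and $\psi(\gamma-\Delta)=v(f^\dagger-L)$. By Fact~\ref{fact:sep} this set has a maximum $\psi(\gamma-\beta)$. Lemma~\ref{lem:psi}(i) now gives cofinality. If $\psi(\gamma-\beta)\notin\Delta$, then $\gamma$ has a centre. Otherwise $\psi(\gamma-\beta)=\psi(\alpha)$ with $\alpha\in\Delta^>$, and (P3) gives $c\in C_K$ with $\psi(\gamma-\beta-c\alpha)>\psi(\alpha)$. By maximality, $c\notin C_L$.
\end{proof}

In particular, an $L$-block that meets $\Psi$ is contained in $\Psi$. Call $\gamma\in\Psi$ \deft{old} if its growth class is contained in $\Delta$, \deft{new} if its growth class misses $\Delta$, and \deft{mixed} otherwise. Growth classes need not be definable, but these three colours are.

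\begin{lem}\label{lem:colour}
Let $\gamma\in\Psi$.
\begin{enumerate}
\item $\gamma$ is new if and only if $[\gamma,S\gamma]\cap\Delta=\emptyset$.
\item $\gamma$ is old if and only if $\Psi^{\ges\gamma}\subseteq\Delta$.
\item If $\gamma$ is new, then its $L$-block is deep and consists of new elements.
\end{enumerate}
\end{lem}
\begin{proof}
(i) One direction is clear. If $\gamma$ is not new, Lemma~\ref{lem:S}(ii) gives $\beta\in\Psi_L$ below $\gamma$ in its growth class. For the largest $n$ with $S^n\beta<\gamma$ we have $\gamma\les S^{n+1}\beta\les S\gamma$.

(ii) We first show that for each $\delta\in\Psi\setminus\Delta$, some element of $\Psi\setminus\Delta$ is $\ges S\delta$. If $\delta$ has a centre, then $\delta_1$ is one. Otherwise $\delta$ is terminal, so there is $c\in C_K^>\setminus C_L$. Take $\beta\in\Psi_L$ with $\beta\ges S\delta$ and $\alpha\in\Delta^>$ with $\psi(\alpha)>S\beta=\psi(S\beta-\beta)$. Then $\beta+c\alpha$ is terminal and lies between $\beta$ and $S\beta$, as required.

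Now suppose that one side of (ii) fails. Iterating the above gives $\delta\in\Psi\setminus\Delta$ with $\delta>S\gamma$. Take $\mu>0$ with $\psi(\mu)=\delta$. Then $\mu\notin\Delta$ and $\gamma<\gamma+\mu<S\gamma$. So both sides fail.

(iii) The block is deep by Lemma~\ref{lem:psi}(iii). If one of its elements were not new, then by Lemma~\ref{lem:S}(ii) the growth class of that element would contain the whole block, and so $\gamma$ would not be new.
\end{proof}

\begin{defn}
Identify $\gamma\les\delta$ in $\Psi$ if all elements of $[\gamma,\delta]$ have the same colour. The \deft{spine} $\Sigma=\Sigma(K,L)$ is the quotient, with projection $\pi\colon\Psi\to\Sigma$. It is a structure with its linear order, three predicates for the colours, and the constant $\pi(0)$.
\end{defn}

By Lemma~\ref{lem:colour}, $\Sigma$ is interpretable without parameters, uniformly in all separated pairs. The map $\pi$ is constant on growth classes. Its fibre over a new point is a deep $L$-block, and every other fibre meets $\Delta$.

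\section{An embedding theorem}

\subsection{Good substructures}
Let $(K^*,L^*)$ be a second separated pair, with associated $\Gamma^*$, $\Psi^*$, $\Delta^*$, and $\pi^*\colon\Psi^*\to\Sigma^*$.

\begin{defn}
A \deft{good substructure} of $(K,L)$ is a separated pair $(E,F)$ of closed $H$-subfields $E\subseteq K$ and $F\subseteq L$ such that:
\begin{enumerate}[label=(G\arabic*)]
\item $C_E$ and $C_L$ are linearly disjoint over $C_F$;
\item each deep $F$-block of $\Gamma_E$ is contained in an $L$-block of $\Gamma$.
\end{enumerate}
\end{defn}

Elementary substructures are good, and so is $(F,F)$ for any closed $F\subseteq L$.

\begin{lem}\label{lem:good}
Let $(E,F)$ be good and $\gamma\in\Gamma_E\setminus\Gamma_F$. Then $\gamma\notin\Delta$, the paths of $\gamma$ over $F$ and over $L$ coincide, and $\psi(\gamma-\Delta)\subseteq\Psi_E\cup\Psi_L$.
\end{lem}
\begin{proof}
If $\gamma$ is deep over $F$, then no term of its path is in $\Delta$, by (G2). Otherwise the last term is terminal over $F$ in $E$, hence terminal over $L$ by (G1). So it is not in $\Delta$, and therefore neither is any earlier term. This proves the first two assertions. The third follows from \eqref{eq:min}, (T1), and (T2), applied over $L$.
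\end{proof}

The rest of this section proves the following.

\begin{prop}\label{prop:embed}
Suppose that $(K^*,L^*)$ is $|K|^+$-saturated. Let $i\colon(E,F)\to(E^*,F^*)$ be an isomorphism between good substructures of $(K,L)$ and $(K^*,L^*)$. Let
\[
h\colon(C_K,C_L)\to(C_{K^*},C_{L^*})\qquad\text{and}\qquad\sigma\colon\Sigma\to\Sigma^*
\]
be elementary embeddings with $h=i$ on $C_E$ and $\sigma\pi=\pi^*i$ on $\Psi_E$. Then $i$ and $h$ extend to an embedding $k\colon K\to K^*$ such that $\sigma\pi=\pi^*k$ on $\Psi$ and $(kK,kL)$ is a good substructure of $(K^*,L^*)$.
\end{prop}

\subsection{Embedding the smaller field}
Let $j$ embed an $H$-subfield $M$ of $L$ into $L^*$. We say that $j$ \deft{respects} $(\gamma,\delta)\in\Gamma_E\times\Gamma_M$ if $\delta-\gamma$ and $j\delta-i\gamma$ have the same sign.

\begin{lem}\label{lem:small}
Some embedding $j\colon L\to L^*$ extends $i|_F$ and $h|_{C_L}$, satisfies $\sigma\pi=\pi^*j$ on $\Psi_L$, and respects every pair in $\Gamma_E\times\Delta$.
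\end{lem}
\begin{proof}
Let $D$ be the set of elements of $\Gamma_E$ that are deep over $F$. For $F(C_L)\subseteq M\subseteq L$, call an embedding $j\colon M\to L^*$ extending $i|_F$ and $h|_{C_L}$ \emph{admissible} if $\sigma\pi=\pi^*j$ on $\Psi_M$ and $j$ respects all pairs in $D\times\Psi_M$. The field $F(C_L)$ is $\omega$-free. By Lemma~\ref{lem:amalg} it has value group $\Gamma_F$ and carries an admissible embedding.

\smallskip\noindent\emph{Claim. If $j$ is admissible with $\omega$-free domain $M_0$, then any extension $j\colon M=M_0^{\nl}\to L^*$ is admissible and respects all pairs in $\Gamma_E\times\Gamma_M$.}

The condition on $\pi$ follows from Lemma~\ref{lem:descent}(ii). Let $(\gamma,\delta)\in\Gamma_E\times\Gamma_M$. This pair is respected if $\gamma\in\Gamma_F$. It is also respected if $\gamma$ is terminal over $F$ in $E$, because $i$, $j$, and $h$ preserve the data in (T1) and (T2). Suppose that $\gamma$ has a centre $(\beta,\epsilon)$ over $F$ and that the pair is not respected. Then $\delta\neq\beta$. Since $\gamma_1\notin\Delta$, \eqref{eq:compare} shows that $(\gamma_1,\psi(\delta-\beta))$ is not respected either. Iterating, we find that $\gamma\in D$, and we get pairs $(\gamma_n,\delta_n)$, none of them respected, with $\delta_{n+1}=\psi(\delta_n-\beta_n)$ and $\beta_n\in\Gamma_F$. By Lemma~\ref{lem:descent}(i), some $\delta_n$ lies in $\Psi_{M_0}$. This contradicts admissibility and proves the claim.

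\smallskip
By Zorn, take a maximal admissible $j$ with closed domain $M$. By the claim, $j$ respects $\Gamma_E\times\Gamma_M$ and has no proper admissible extension with $\omega$-free domain. Note that any extension of $j$ respects those pairs whose entries have an element of $\Gamma_M$ between them.

\smallskip\noindent\emph{Step 1: every growth class of $L$ meets $\Gamma_M$.}
Suppose that the class of $\delta\in\Psi_L$ does not, and choose $\delta>\Psi_M$ if possible. Put $p=\pi(\delta)$, which is not new. We first find $\delta^*\in\Psi_{L^*}$ with $\pi^*(\delta^*)=\sigma(p)$ that realizes the $j$-image of the cut of $\delta$ in $\Gamma_M$. By saturation it suffices to meet one condition $j\xi<\delta^*<j\eta$, where $\xi<\delta<\eta$ and $\xi,\eta\in\Psi_M\cup\{\pm\infty\}$. If $\pi(\xi)=p$, use $jS\xi$. If $\pi(\eta)=p$, use $j\alpha$, where $\alpha\in\Psi_M$ and $S\alpha=\eta$. Otherwise use any element of $\Delta^*$ in the fibre over $\sigma(p)$.

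If $\delta>\Psi_M$, take positive infinite $y\in L$ and $y^*\in L^*$ with $vy^\dagger=\delta$ and $v(y^*)^\dagger=\delta^*$. Then extend $j$ to $M_0=M\langle y\rangle_\omega$ by Fact~\ref{fact:ADH}(v),(vi). Otherwise $\Psi_M$ is cofinal in $\Psi_L$, and Lemmas~\ref{lem:psi}(iii) and~\ref{lem:deep} extend $j$ to $M_0=M\langle y\rangle$ with $vy=\delta$. In both cases $M_0$ is $\omega$-free, $j\delta=\delta^*$, and $\Psi_{M_0}\subseteq\Psi_M\cup\{S^n\delta:n\in\N\}$. So $\sigma\pi=\pi^*j$ on $\Psi_{M_0}$.

We check that $(\gamma,S^n\delta)$ is respected for $\gamma\in D$. We may assume that $\gamma$ lies in the $M$-block of $S^n\delta$, which is that of $\delta$. Then $\delta$ is deep over $F$ by Lemma~\ref{lem:cut}, so $\delta\not>\Psi_F$, and hence $\gamma\in\Psi$. The growth class of $\gamma$ misses $\Gamma_M$, since otherwise it would contain $\delta$ by Lemma~\ref{lem:S}(ii). So $\gamma$ and $S\gamma$ lie in one deep $F$-block, and hence in one $L$-block by (G2). Thus $\gamma$ is new and $\pi(\gamma)\neq p$. As $\sigma$ preserves the order, the pair is respected. So the extension of $j$ is admissible, a contradiction.

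\smallskip
By Step 1 and Lemma~\ref{lem:S}(ii), $\Psi_M$ is cofinal and coinitial in $\Psi_L$. So $\Gamma_M^>$ is coinitial and cofinal in $\Delta^>$. Moreover, every extension of $j$ now satisfies the condition on $\pi$.

\smallskip\noindent\emph{Step 2: no $M$-block meets both $D$ and $\Delta$.}
Suppose that $\gamma\in D$ and $\delta\in\Delta$ lie in one $M$-block. We assume $\gamma<\delta$, the other case being symmetric. The set $\Gamma_M^{>\delta}$ is nonempty and has no least element. So saturation gives $\delta^*\in\Delta^*$ with $i\gamma<\delta^*<j(\Gamma_M^{>\delta})$, and $\delta^*$ realizes the $j$-image of the cut of $\delta$. By Lemmas~\ref{lem:good} and~\ref{lem:cut}, $\gamma$ and $\delta$ are deep over $M$, with common centres $(\beta_n,\epsilon_n)$ where $\beta_n\in\Gamma_F$. Use Lemma~\ref{lem:deep} to extend $j$ so that $j\delta=\delta^*$.

For all $n$ we have $\gamma_n\notin\Delta$ and $i\gamma_n\notin\Delta^*$, so $\gamma_n\neq\delta_n$ and $i\gamma_n\neq j\delta_n$. By \eqref{eq:compare}, the sign of $\delta_{n+1}-\gamma_{n+1}$ is $-\epsilon_n$ times that of $\delta_n-\gamma_n$, and the same holds for the images. Hence each $(\gamma_n,\delta_n)$ is respected. Now let $\xi\in D$ lie in the $M$-block of $\delta_n$. Then $\xi$ and $\gamma_n$ lie in one $F$-block. By (G2) on both sides, $\delta_n$ is not between $\xi$ and $\gamma_n$, and $j\delta_n$ is not between $i\xi$ and $i\gamma_n$. So $(\xi,\delta_n)$ is respected. Again the extension is admissible, a contradiction.

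\smallskip
By model completeness and saturation, $j$ extends to an embedding $L\to L^*$. By Steps 1 and 2, any such extension is admissible. Hence $M=L$.
\end{proof}

\subsection{Embedding the larger field}

\begin{proof}[Proof of Proposition~\ref{prop:embed}]
Take $j$ from Lemma~\ref{lem:small}. By Lemmas~\ref{lem:amalg} and~\ref{lem:good}, the maps $i$, $j$, $h$ extend to an embedding $k_0$ of $E_0=EL(C_K)$ into $K^*$, and $\Psi_{E_0}=\Psi_E\cup\Psi_L$. Every differential field $M$ between $E_0$ and $K$ is an $\omega$-free $H$-field, by Lemma~\ref{lem:dich} and Fact~\ref{fact:ADH}(ii). In this proof, call an extension $k\colon M\to K^*$ of $k_0$ \emph{admissible} if:
\begin{enumerate}[label=(A\arabic*)]
\item for each deep $L$-block $B$ that meets $\Psi_M$, the set $k(B\cap\Psi_M)$ lies in one $L^*$-block;
\item $\sigma\pi=\pi^*k$ on $\Psi_M$.
\end{enumerate}
The map $k_0$ is admissible, by Lemma~\ref{lem:good} and (G2) for $(E^*,F^*)$. Note that (A2) holds automatically at elements that are not new, since their growth classes meet $\Psi_L$.

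\smallskip\noindent\emph{Claim. If $k$ is admissible with domain $M_0$, then any extension $k\colon M=M_0^{\nl}\to K^*$ is admissible, and it satisfies \textup{(A1)} with $\Gamma_M$ in place of $\Psi_M$.}

Lemma~\ref{lem:descent}(ii) gives (A2). Let $\gamma,\delta\in\Gamma_M$ lie in one deep $L$-block, possibly with $\gamma=\delta$. By Lemma~\ref{lem:cut} they have common centres $(\beta_n,\epsilon_n)$ over $L$, and $\gamma_n,\delta_n$ lie in one $L$-block for each $n$. For large $n$ both are in $\Psi_{M_0}$ by Lemma~\ref{lem:descent}(i), so $k\gamma_n$ and $k\delta_n$ lie in one $L^*$-block. If some $\alpha\in\Delta^*$ lies weakly between $k\gamma_m$ and $k\delta_m$, then $\psi(\alpha-k\beta_m)\in\Delta^*$ lies weakly between $k\gamma_{m+1}$ and $k\delta_{m+1}$. By downward induction, $k\gamma$ and $k\delta$ lie in one $L^*$-block. This proves the claim.

\smallskip
By Zorn, take a maximal admissible $k\colon M\to K^*$. Then $M$ is closed, and the strong form of (A1) holds. It suffices to show that $M=K$. Indeed, $(kK,kL)$ then satisfies (G2) by the claim, and it satisfies (G1) because $h$ is elementary.

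Let $\gamma\in\Gamma$ be deep over $L$. Call $\gamma$ \emph{covered} if its $L$-block contains $\xi,\eta\in\Gamma_M$ with $\xi\les\gamma\les\eta$. If all deep elements are covered, then every extension of $k$ to $K$ is admissible, by convexity of blocks and fibres. Such an extension exists by model completeness and saturation, so $M=K$. Assume therefore that some deep $\gamma$ is not covered, and choose $\gamma$ to be new if possible. Let $(\gamma_n)$ be its path over $L$, with centres $(\beta_n,\epsilon_n)$, and let $B_n$ be the $L$-block of $\gamma_n$.

No $\gamma_n$ is covered. To see this, suppose that $\gamma_{n+1}$ is covered. As $B_{n+1}\subseteq\Psi$, there are $\mu,\nu\in\Gamma_M^>$ with $\psi(\mu),\psi(\nu)\in B_{n+1}$ and $\psi(\mu)\les\gamma_{n+1}\les\psi(\nu)$. Since $C_K\subseteq M$, by (P3) we can scale $\mu$ and $\nu$ so that $\nu\les|\gamma_n-\beta_n|\les\mu$. By Lemma~\ref{lem:cut}, both $\beta_n+\epsilon_n\nu$ and $\beta_n+\epsilon_n\mu$ lie in $B_n$, so $\gamma_n$ is covered.

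In particular $\gamma_n\notin\Gamma_M$ for all $n$, so $\gamma$ is deep over $M$ with the same path. Let $\gamma^*\in\Gamma^*$ realize the $k$-image of the cut of $\gamma$ in $\Gamma_M$. Lemma~\ref{lem:deep} gives a proper extension of $k$ with $k\gamma=\gamma^*$, and it adds only $\gamma_1,\gamma_2,\dots$ to $\Psi_M$. We reach a contradiction by choosing $\gamma^*$ so that this extension is admissible.

Since $\gamma$ is not covered, it lies on one side of $B_0\cap\Gamma_M$. So $\gamma^*$ realizes the required cut as soon as it realizes the $k$-image of the cut of $\gamma$ in $\Delta$ and lies on the corresponding side of $k(B_0\cap\Gamma_M)$. By saturation, such a $\gamma^*$ can be found in any deep $L^*$-block $B^*$ that contains $k(B_0\cap\Gamma_M)$ and realizes the image of that cut in $\Delta$, because $B^*$ is definable and has no endpoints.

\smallskip\noindent\emph{Case 1: $\gamma$ is new.}
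Let $B^*$ be the fibre of $\pi^*$ over the new point $\sigma\pi(\gamma)$. It has the properties just listed, by (A2) and Lemma~\ref{lem:colour}(iii). Choose $\gamma^*\in B^*$ as above. Then $\gamma_n=S^n\gamma\in B_0$ and $k\gamma_n=S^n\gamma^*\in B^*$, so (A1) and (A2) persist.

\smallskip
In the remaining cases no $\gamma_n$ is new, by the choice of $\gamma$. So only (A1) is at issue.

\smallskip\noindent\emph{Case 2: $\gamma$ is not new and some $B_n$ meets $\Gamma_M$.}
Replacing $\gamma$ by $\gamma_n$, we have $\xi\in B_0\cap\Gamma_M$. Its path over $L$ satisfies $\xi_n\in B_n\cap\Gamma_M$. By the strong form of (A1), $k\xi$ is deep over $L^*$, with path $(k\xi_n)$ and centres $(k\beta_n,\epsilon_n)$. Choose $\gamma^*$ as above in the $L^*$-block of $k\xi$. By Lemma~\ref{lem:cut} over $L^*$, each $k\gamma_n$ lies in the $L^*$-block of $k\xi_n$. This gives (A1).

\smallskip\noindent\emph{Case 3: $\gamma$ is not new and no $B_n$ meets $\Gamma_M$.}
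For $n\ges1$, Lemmas~\ref{lem:psi}(ii) and~\ref{lem:colour}(i) give $\alpha_n\in\Delta$ with $\gamma_n<\alpha_n<\gamma_{n+1}$. So $B_1,B_2,\dots$ are distinct, and (A1) only asks that $k\gamma_n\notin\Delta^*$ for all $n$. By saturation it suffices to find, for each $n\ges1$, elements $\theta_0,\dots,\theta_n\in\Gamma^*\setminus\Delta^*$ such that $\theta_{m+1}=\psi(\theta_m-k\beta_m)$ for $m<n$ and each $\theta_m$ realizes the $k$-image of the cut of $\gamma_m$ in $\Delta$.

We begin with $\theta_n$. As $\gamma_n$ is not new, there are elements of $\Delta$ on both sides of it. Let $\xi<\gamma_n<\eta$ with $\xi,\eta\in\Delta$. Then
\[
\psi(\eta-\xi)\ \les\ \psi(\gamma_n-\xi)\ \les\ \gamma_{n+1}\ <\ \alpha_{n+1}.
\]
By Lemma~\ref{lem:colour}(ii), $\alpha_{n+1}$ is not old, because $\gamma_{n+2}\in\Psi\setminus\Delta$ exceeds it. Since $\sigma$ preserves colours, $k\alpha_{n+1}$ is not old either. So there is $\mu>0$ in $\Gamma^*$ with $\psi(\mu)\ges k\alpha_{n+1}$ and $\psi(\mu)\notin\Delta^*$. Then $k\xi+\mu\notin\Delta^*$ and $k\xi<k\xi+\mu<k\eta$. Saturation now yields $\theta_n$.

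Suppose that $\theta_{m+1}$ has been found. It lies below $k\alpha_{m+1}$, hence in $\Psi^*$. Choose $\theta_m$ with $\epsilon_m(\theta_m-k\beta_m)>0$ and $\psi(\theta_m-k\beta_m)=\theta_{m+1}$. Then $\theta_m\notin\Delta^*$, and it realizes the required cut by Lemma~\ref{lem:cut}. This finishes the last case.
\end{proof}

\section{Ax--Kochen/Ershov, model completeness, and related theorems}

\subsection{Equivalence theorem}
As in \cite[Section~5]{PC24}, we derive the main results from one back-and-forth statement. A \deft{good map} is an isomorphism $i\colon(E,F)\to(E^*,F^*)$ between good substructures of $(K,L)$ and $(K^*,L^*)$ such that:
\begin{enumerate}
\item $i|_{C_E}$ is a partial elementary map from $(C_K,C_L)$ to $(C_{K^*},C_{L^*})$;
\item $\pi(\gamma)\mapsto\pi^*(i\gamma)$, for $\gamma\in\Psi_E$, is a well-defined partial elementary map from $\Sigma$ to $\Sigma^*$.
\end{enumerate}

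\begin{thm}\label{thm:eq}
Good maps are partial elementary maps from $(K,L)$ to $(K^*,L^*)$.
\end{thm}
\begin{proof}
Let $i$ be a good map with domain $(E,F)$. It stays good if we replace either pair by an elementary extension, or replace $(K,L)$ by an elementary substructure containing $E$. So we may assume that both pairs are $|E|^+$-saturated.

Given $a\in K$, take $(K_1,L_1)\prece(K,L)$ of cardinality $|E|$ that contains $E$ and $a$. By saturation, the two partial elementary maps above extend to elementary embeddings $h$ of $(C_{K_1},C_{L_1})$ and $\sigma$ of $\Sigma(K_1,L_1)$. Proposition~\ref{prop:embed} then extends $i$ to a good map with domain $(K_1,L_1)$. The inverse of a good map is good. Hence the good maps with domain of cardinality $|E|$ form a back-and-forth system.
\end{proof}

\begin{cor}\label{cor:AKE}
We have $(K,L)\equiv(K^*,L^*)$ if and only if $(C_K,C_L)\equiv(C_{K^*},C_{L^*})$ and $\Sigma\equiv\Sigma^*$.
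\end{cor}
\begin{proof}
The invariants are uniformly interpretable, which gives one direction. For the other, let $A$ be the field of real algebraic numbers. The $H$-field $A(x)$ with $x>A$ and $x'=1$ embeds into every closed $H$-field, and $\Psi_{A(x)}=\{-vx\}=\{S0\}$. By Fact~\ref{fact:ADH}, $F=(A(x)_\omega)^{\nl}$ embeds into both $L$ and $L^*$. Its constant field is $A$, and by Lemma~\ref{lem:descent}(ii) its only growth class is that of $0$. The elements of $A$ and the point $\pi(0)$ are definable without parameters. So the identity on $(F,F)$ is a good map, and Theorem~\ref{thm:eq} applies.
\end{proof}

\begin{cor}\label{cor:mc}
An extension of separated pairs is elementary if and only if it satisfies conditions \textup{(i)--(iii)} of Theorem~\ref{int:mc}.
\end{cor}
\begin{proof}
The conditions are clearly necessary. Conversely, (i) and (iii) make $(K,L)$ a good substructure of $(K^*,L^*)$. Then (i) and (ii) make the inclusion a good map.
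\end{proof}

Thus the theory of all separated pairs becomes model complete once we name the binary relation in (iii) and the pullbacks of the $\emptyset$-definable relations of the two invariants.

\begin{cor}\label{cor:se}
Every subset of $C_K^m\times\Sigma^n$ that is definable with parameters in $(K,L)$ is a finite union of sets $X\times Y$, with $X$ definable in $(C_K,C_L)$ and $Y$ definable in $\Sigma$.
\end{cor}
\begin{proof}
Let $(c,p)$ and $(c^*,p^*)$ be tuples of these sorts in an elementary extension $(K_1,L_1)$. Suppose that $c,c^*$ have the same type over $C_K$ in the pair of constant fields, and that $p,p^*$ have the same type over $\Sigma$ in the spine. Take a $|K_1|^+$-saturated elementary extension $(K^*,L^*)$ of $(K_1,L_1)$. There are elementary embeddings $h$ and $\sigma$ of the invariants of $(K_1,L_1)$ into those of $(K^*,L^*)$, over $C_K$ and $\Sigma$, with $h(c)=c^*$ and $\sigma(p)=p^*$. By Proposition~\ref{prop:embed}, they are induced by a good map that is the identity on $K$. By Theorem~\ref{thm:eq}, $(c,p)$ and $(c^*,p^*)$ have the same type over $K$. The result follows by compactness.
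\end{proof}

\subsection{Tame pairs}
We now check that the tame case is covered.

\begin{lem}\label{lem:tame}
A transserial tame pair $(K,L)$ is separated and has $C_K=C_L$. Its spine is a new point followed by the old point $\pi(0)$.
\end{lem}
\begin{proof}
By \cite[Lemma~3.1]{PC24}, $C_K=C_L$ and $L\prece K$. Let $\dot v$ be the valuation with ring $\dot{\mathcal O}$. It is trivial on $L$, so by Fact~\ref{fact:sep} each finite-dimensional $L$-subspace of $K$ has a basis that is separated for $\dot v$. As $L$ maps onto the residue field, the basis elements have distinct $\dot v$-values. So the basis is separated for $v$ too. Finally, $\Delta=v(\dot{\mathcal O}^\times)$ is a proper convex subgroup of $\Gamma$. The elements of $\Psi_L$ are old by Lemmas~\ref{lem:dich} and~\ref{lem:colour}(ii). The other elements of $\Psi$ lie below $\Delta$, and they are new by Lemma~\ref{lem:S}(ii).
\end{proof}

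So Corollary~\ref{cor:AKE} gives the completeness of the theory of tame pairs \cite[Corollary~5.6]{PC24}. An extension of tame pairs that respects $\dot{\mathcal O}$ satisfies (i)--(iii) of Theorem~\ref{int:mc}, which gives model completeness \cite[Corollary~4.4]{PC24}.

\section{The case of transseries}\label{sec:ex}

\subsection{Changing the constants}
Let $R$ be an elementary extension of the real exponential field. We work in the field of logarithmic-exponential series over $R$ \cite{DMM}, with $\ell_0=x$ and $\ell_{m+1}=\log\ell_m$. For a real closed subfield $\kk\subseteq R$, define groups of monomials and Hahn fields by
\[
G_{m,0}=\ell_m^{\kk},\qquad G_{m,n+1}=\ell_m^{\kk}\exp\big(\kk[[G_{m,n}^{\succ1}]]\big),\qquad T_n=\kk[[G_{n,2n}]],
\]
and put $\T_{\kk}=\bigcup_nT_n$. For $\kk=R=\R$ this is $\T$. Induction on $n$ shows that $G_{m,n}\subseteq G_{m,n+1}\cap G_{m+1,n+1}$, that $G_{m,n}^{\succ1}\succ\ell_{m+1}$, and that $\kk[[G_{m,n}]]$ is closed under $d/d\ell_m$. Since $\ell_n'\in G_{n,2n}$, the $T_n$ form an increasing chain of real closed, spherically complete $H$-fields, with $\max\Psi_{T_n}=v\ell_n^\dagger$.

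\begin{prop}\label{prop:T}
Let $\kk\subsetneq\kk'$ be real closed subfields of $R$. Then $(\T_{\kk'},\T_{\kk})$ is a separated pair of closed $H$-fields with constant fields $(\kk',\kk)$. Its spine is a single mixed point.
\end{prop}
\begin{proof}
We see that $\T_{\kk}$ is closed in the same way as for $\T$. Let $V$ be the space of series in $T_n+\kk\ell_{n+1}$ without constant term. Differentiation preserves $\prec$ on $V$, so its image is a spherically complete subspace of $T_n$. Each nonzero element of $T_n$ is asymptotic to an element of this image, since $\max\Psi_{T_n}=v\ell_{n+1}'$ is the only value without an asymptotic integral in $T_n$ \cite[Theorem~9.2.1]{ADH}. So the image is all of $T_n$. Also $\exp V\subseteq\T_{\kk}$. Hence $\T_{\kk}$ is Liouville closed. A Liouville closed $H$-field that is a directed union of spherically complete grounded $H$-subfields is $\omega$-free and newtonian \cite[Corollary~11.7.15, Theorem~15.0.1]{ADH}.

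Write $G'_{m,n}$ and $T_n'$ for the objects built from $\kk'$. We show by induction on $n$ that $G'_{m,n}\cap\T_{\kk}=G_{m,n}$. Suppose that $\ell_m^r\exp(a)\in G'_{m,n}$ lies in $\T_{\kk}$, where $a=0$ if $n=0$. Then its logarithm $r\ell_{m+1}+a$ lies in $\T_{\kk}$. As $\ell_{m+1}\notin\supp a$, we get $r\in\kk$ and $a\in\T_{\kk}$, and the induction hypothesis applies to the monomials of $a$.

So $\Gamma_{T_n'}\cap\Gamma_{\T_{\kk}}=\Gamma_{T_n}$. Also $T_n'$ is separated over $T_n$, by Fact~\ref{fact:sep}. Lemma~\ref{lem:amalg}(i), with $E=T_n'$, $F=T_n$, and $L=\T_{\kk}$, shows that the pair is separated. Every positive infinite series lies between an iterated logarithm and an iterated exponential of $x$, so there is only one growth class. It contains $0$, and it contains $v(x^c)\notin\Gamma_{\T_{\kk}}$ for positive $c\in\kk'\setminus\kk$. So it is mixed.
\end{proof}

Every real closed field embeds into some $R$. Taking also the pairs $(\T_{\kk},\T_{\kk})$, we see that every pair of real closed fields is the pair of constant fields of a separated pair.

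\begin{cor}
For each real closed $\kk\subsetneq\R$, the theory of $(\T,\T_{\kk})$ is axiomatized by saying that $(K,L)$ is a separated pair, that $C_L$ is a proper dense subfield of $C_K$, and that the spine is a single mixed point. It is decidable and does not depend on $\kk$.
\end{cor}
\begin{proof}
The theory of proper dense pairs of real closed fields is complete \cite{Rob}. So this recursive set of axioms is complete by Corollary~\ref{cor:AKE}.
\end{proof}

The smaller field of a tame pair is purely stably embedded \cite{PC24}, but this does not extend to separated pairs. The cut in $\kk$ of a real number outside $\kk$ is definable in $(\T,\T_{\kk})$. It is not definable in $\T_{\kk}$, whose definable sets of constants are semialgebraic \cite[Proposition~16.6.7]{ADH}.

\subsection{Long spines}
We now add a transexponential growth class to a closed $H$-field $H$, imitating the construction of exponential-logarithmic series in \cite{Kuh}. Dotted relations refer to the Hahn valuation with residue field $H$.

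Let $\mf M_0$ be the group of finite products $\prod t_n^{q_n}$ with $q_n\in\Q$, ordered lexicographically with $t_0\succ t_1\succ\dots\succ1$. Put $(\prod t_n^{q_n})^\dagger=\sum q_nt_{n+1}$. Suppose that we have an ordered group embedding $\dagger\colon\mf M_r\to H[[\mf M_r^{\succ1}]]$ with
\begin{equation}\label{eq:growth}
\mf m^\dagger\mathrel{\dot\prec}\mf m\qquad\text{for }\mf m\succ1 .
\end{equation}
Extend $\mf M_r$ to an ordered group $\mf M_{r+1}$ so that $\dagger$ extends to an isomorphism $\mf M_{r+1}\to H[[\mf M_r^{\succ1}]]$. Then \eqref{eq:growth} persists: if $\mf m\succ1$ and $\mf n$ is the leading monomial of $\mf m^\dagger$, then $\mf n^\dagger<\mf m^\dagger$, so $\mf n\prec\mf m$. Put $H^+=\bigcup_rH[[\mf M_r]]$, with the derivation
\[
\Big(\sum c_{\mf m}\mf m\Big)'\ =\ \sum(c_{\mf m}'+c_{\mf m}\mf m^\dagger)\mf m .
\]
This sum exists, by an argument like that in \cite[Section~4]{AD25}. If it did not, there would be $\mf m_0\succ\mf m_1\succ\cdots$ and $\mf n_s\in\supp\mf m_s^\dagger$ with $\mf m_s\mf n_s$ nondecreasing. Then $\mf n_0\prec\mf n_1\prec\cdots$, and $1\prec\mf m_0/\mf m_s\prec\mf n_s$ for $s\ges1$. By \eqref{eq:growth}, $\mf m_0^\dagger-\mf m_s^\dagger\mathrel{\dot\prec}\mf n_s$. So all $\mf n_s$ lie in $\supp\mf m_0^\dagger$, which is impossible.

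\begin{lem}\label{lem:plus}
The pair $(H^+,H)$ is tame, and $\Psi_{H^+}\setminus\Psi_H$ is a single growth class. If $(K,L)$ is a separated pair, then so is $(K^+,L^+)$.
\end{lem}
\begin{proof}
If $f$ has leading monomial $\mf m\neq1$, then $f^\dagger\mathrel{\dot\sim}\mf m^\dagger\mathrel{\dot\succ}1$, by \eqref{eq:growth}. It follows that $H^+$ with the Hahn valuation is a real closed pre-$H$-field with small derivation. Its differential residue field $H$ is linearly surjective, so each spherically complete $H[[\mf M_r]]$ is differential-henselian \cite[Corollary~7.0.2]{ADH}, and hence so is $H^+$. Purely infinite series and elements of $H$ are logarithmic derivatives. So is each $a\mathrel{\dot\prec}1$, by differential-henselianity applied to $Y'-aY-a$. Thus $H^+$ is a differential-Hensel-Liouville closed pre-$H$-field whose differential residue field is a closed $H$-field. By \cite[Corollary~3.10]{PC24}, this means that $(H^+,H)$ is a transserial tame pair.

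The set $\Psi_{H^+}\setminus\Psi_H$ consists of the values $\gamma<\Gamma_H$. For these, $S\gamma<0$, so $S\gamma=\psi(\gamma)$ by Lemma~\ref{lem:S}(i) with $\alpha=0$. Iterating $\psi$ takes each such $\gamma$ to some $vt_n$, and $S(vt_n)=vt_{n+1}$. So these values form one growth class.

Now let $(K,L)$ be separated. We have natural inclusions $\mf M_r^L\subseteq\mf M_r^K$ and $L^+\subseteq K^+$, and $\mf M_r^K\cap L^+=\mf M_r^L$ by induction on $r$. By Fact~\ref{fact:sep}, a finite-dimensional $L[[\mf M_r^L]]$-subspace of $K[[\mf M_r^K]]$ has a basis $(a_s)$ that is separated for the Hahn valuation. Let $c_s\mf m_s$ be the leading term of $a_s$. After scaling, those $\mf m_s$ that lie in one coset of $\mf M_r^L$ are equal. The $c_s$ belonging to one monomial are then linearly independent over $L$, and an $L$-linear change of basis makes them separated over $L$ for $v$.

Let $l_s\in L^+$ be not all zero, with leading coefficients $d_s$. The summands $l_sa_s$ with the largest leading monomial all have the same $\mf m_s$. The leading coefficient of $\sum l_sa_s$ is the sum of the corresponding $d_sc_s$, and its valuation is the least of theirs. So $(a_s)$ is separated over $L^+$ for $v$.
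\end{proof}

\begin{cor}
For each $n$ there is a separated pair with both constant fields equal to $\R$ whose spine has exactly $2n+2$ points. No two of these pairs are elementarily equivalent.
\end{cor}
\begin{proof}
Put $(K_0,L_0)=(\T^+,\T)$ and $(K_{n+1},L_{n+1})=((K_n^+)^+,L_n^+)$. These pairs are separated, by Lemmas~\ref{lem:tame} and~\ref{lem:plus} and transitivity. The first spine is a new point followed by an old one. Each step keeps the colours of the existing growth classes and puts two further classes below them, first a new one and then a mixed one.
\end{proof}

\end{document}
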